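# The exterior square transfer of GL(4): isobaric decomposition, fibres, and cuspidality under solvable base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Π be a cuspidal automorphic representation of GL(4) over a number field. Asgari and Raghuram determined when ∧²Π is cuspidal. We determine its isobaric type in all cases: the number r of cuspidal summands is given by $2^{r-1}=|\mathrm{Stab}(\Pi)|$, for an explicit group of twists and dual twists. We prove that ∧²Π determines Π up to twist and duality, under a parity condition at the complex places. We also characterize the Π for which ∧²Π stays cuspidal over every solvable extension.

## 1. Introduction

Let F be a number field with adèle ring 𝔸. Cuspidal representations and Hecke characters are unitary. We write $\omega_\pi$ for the central character of π, and
$$X(\pi)=\{\chi:\pi\otimes\chi\cong\pi\}$$
for its group of self-twists. A cuspidal π is *λ-orthogonal* if $L^S(s,\pi,\mathrm{Sym}^2\otimes\lambda^{-1})$ has a pole at s = 1. It is *λ-symplectic* if $L^S(s,\pi,\wedge^2\otimes\lambda^{-1})$ does.

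Throughout, Π and Π′ are cuspidal representations of GL₄(𝔸), and $\omega=\omega_\Pi$.

### 1.1. Previous results

Kim [Ki] constructed the isobaric representation ∧²Π of GL₆(𝔸). Henniart [He] completed the proof of its local compatibility.

Asgari and Raghuram [AR, Theorem 1.1] proved that ∧²Π is non-cuspidal exactly when one of the following holds:

- Π has a nontrivial self-twist;
- Π is essentially self-dual and is not the Asai transfer of a non-dihedral representation.

They note that they cannot explain the Asai exception in automorphic terms, and they include a Galois-theoretic analogue due to Kable. Their theorem is still the criterion used in recent work [Ga, Sv].

Three other results bear on ours.

- The image of the generic transfer from GSpin groups is known [AS, GRS, HuS].
- Ramakrishnan and Shahidi [RS, §6] asked how far ∧²Π determines Π. They pointed out the analogy with multiplicity one for SL(2) [Ra1].
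- Wang [Wa], extending Martin [Ma], constructed the automorphic induction of Hecke characters from quartic extensions with Galois closure of group A₄.

### 1.2. The decomposition

Let $\mathcal G_\omega$ be the group consisting of the symbols $T_\eta$ with η² = 1 and $D_\lambda$ with λ² = ω. Its multiplication is
$$T_\eta T_{\eta'}=T_{\eta\eta'},\qquad T_\eta D_\lambda=D_\lambda T_\eta=D_{\lambda\eta},\qquad D_\lambda D_{\lambda'}=T_{\lambda/\lambda'}.$$
It has exponent 2. It acts on cuspidal representations with central character ω by
$$T_\eta\Pi=\Pi\otimes\eta,\qquad D_\lambda\Pi=\Pi^\vee\otimes\lambda,$$
and this action preserves ∧²Π.

Write $\wedge^2\Pi=\sigma_1\boxplus\dots\boxplus\sigma_r$, with $\sigma_i$ cuspidal of degree $n_i$. The partition $(n_1,\dots,n_r)$ is the *type* of ∧²Π. For $I\subset[r]=\{1,\dots,r\}$ put
$$n_I=\sum_{i\in I}n_i,\qquad c_I=\omega^{-\lfloor n_I/2\rfloor}\prod_{i\in I}\omega_{\sigma_i},\qquad 
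\gamma(I)=\begin{cases}T_{c_I}&n_I\text{ even},\\ D_{c_I}&n_I\text{ odd}.\end{cases}$$

**Theorem A.**

(a) The $\sigma_i$ are pairwise distinct and ω-orthogonal.

(b) Regard the subsets of [r] as a group under symmetric difference. Then γ induces an isomorphism
$$\{I\subset[r]\}/\{\emptyset,[r]\}\ \xrightarrow{\ \sim\ }\ \mathrm{Stab}_{\mathcal G_\omega}(\Pi).$$
In particular $2^{r-1}=x+y$, where
$$x=\#\{\eta:\eta^2=1,\ \Pi\cong\Pi\otimes\eta\},\qquad y=\#\{\lambda:\lambda^2=\omega,\ \Pi\cong\Pi^\vee\otimes\lambda\}.$$

(c) Let z be the number of λ for which Π is λ-symplectic. The type and the triple (x, y, z) determine each other:

| type | (x, y, z) | type | (x, y, z) |
|---|---|---|---|
| (6) | (1, 0, 0) | (2,2,2) | (4, 0, 0) |
| (5,1) | (1, 1, 1) | (3,1,1,1) | (4, 4, 3) |
| (3,3) | (1, 1, 0) | (2,2,1,1) | (4, 4, 2) |
| (4,2) | (2, 0, 0) | (2,1,1,1,1) | (8, 8, 4) |
| (4,1,1) | (2, 2, 2) | (1,1,1,1,1,1) | (16, 16, 6) |
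| (3,2,1) | (2, 2, 1) | | |

(d) All eleven types occur over every number field.

The case r = 1 is a cuspidality criterion with no exceptional case: **∧²Π is cuspidal if and only if Π has trivial stabilizer in $\mathcal G_\omega$.** The Asai exception of [AR] comes from self-dualities Π ≅ Π^∨ ⊗ λ with λ² ≠ ω.

### 1.3. Image and fibres

Call a pair (Σ, ϖ) *admissible* if Σ is an isobaric sum, of total degree 6, of distinct ϖ-orthogonal cuspidal representations, and $\omega_\Sigma=\varpi^3$. For a Hecke character μ put
$$\Phi(\Pi,\mu)=(\wedge^2\Pi\otimes\mu,\ \omega_\Pi\mu^2).$$
We call (Π, μ) *equivalent* to the pairs
$$(\Pi\otimes\chi,\ \mu\chi^{-2})\quad\text{and}\quad(\Pi^\vee\otimes\chi,\ \mu\,\omega_\Pi\chi^{-2}),\tag{1}$$
where χ is any Hecke character. Equivalent pairs have the same image under Φ.

Consider the following condition on a Hecke character ϖ:

> **(H)** $\varpi_v(-1)=1$ at every complex place v.

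It is vacuous when F is totally real, and it holds for every character of finite order.

**Theorem B.**

(a) The image of Φ is the set of admissible pairs.

(b) Let (Σ, ϖ) be admissible with ϖ a square. It has the form $(\wedge^2\Pi,\omega_\Pi)$ if and only if, at every place v, the parameter of $\Sigma_v$ is $\wedge^2\phi_v$ for a four-dimensional parameter $\phi_v$ with $\det\phi_v=\varpi_v$.

(c) If (Σ, ϖ) is admissible and ϖ satisfies (H), then Φ⁻¹(Σ, ϖ) is a single equivalence class.

Call Π *A₄-monomial* if its Satake parameters agree almost everywhere with those of $\mathrm{Ind}_{W_K}^{W_F}\chi$. Here χ is a Hecke character of a quartic extension K/F whose Galois closure has group A₄.

**Theorem C.**

(a) ∧²Π has a self-twist of order 3 if and only if Π is A₄-monomial. Its self-twists of order 3 are then the two characters attached to the cubic resolvent field of K/F.

(b) Suppose ∧²Π is cuspidal. It has a self-twist of order 2 if and only if Π ≅ Π^∨ ⊗ λ for some λ. In that case λ is unique, and λ²/ω is the only self-twist of order 2.

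In particular, if ∧²Π is cuspidal, then X(∧²Π) is cyclic of order dividing 6.

**Corollary D.** Suppose ω satisfies (H).

(a) ∧²Π′ is a twist of ∧²Π if and only if Π′ is a twist of Π or of Π^∨.

(b) The set {Π′ : ∧²Π′ ≅ ∧²Π} is the orbit $\mathcal G_\omega\Pi$, unless Π is A₄-monomial. In that case it is $\bigcup_{j=0}^2(\mathcal G_\omega\Pi)\otimes\kappa^j$, where κ is a cubic character attached to the resolvent field.

### 1.4. Cuspidality over solvable extensions

A subscript L denotes base change to L.

**Theorem E.** The following are equivalent.

1. $(\wedge^2\Pi)_L$ is cuspidal for every finite solvable Galois extension L/F.
2. $(\wedge^2\Pi)_L$ is cuspidal for every Galois L/F with group 1, C₂, C₃ or S₃.
3. Π has no nontrivial self-twist, Π is not essentially self-dual, and $\Pi_E$ is not A₄-monomial for any E with [E : F] ≤ 2.

### 1.5. What is new, and what is not proved

To my knowledge, Theorem A(b)–(d), Theorem B(b)–(c), Theorem C, Corollary D and Theorem E are new.

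Theorem A(a) can be extracted from [AS]; we give a short direct proof. Theorem B(a) is a translation of the descent theorems of [GRS, HuS]. The principle that component groups control self-twists is familiar from endoscopy; see Xu [Xu] for similitude groups, which is relevant when ω is a square. Our proof of Theorem A works for every ω.

Only Theorem B(c) and Corollary D use Arthur's classification. I do not prove these two statements when (H) fails. The other results hold for all F and all Π.

## 2. Results used

All L-functions are partial L-functions.

**(F1)** [JS, Sh] An isobaric representation and its multiset of cuspidal summands are determined by almost all local components. For cuspidal π and π′, the function L(s, π × π′) does not vanish at s = 1. It has a pole there exactly when π′ ≅ π^∨, and that pole is simple.

The twisted exterior and symmetric square L-functions of π are meromorphic and do not vanish at s = 1. Hence, if π ≅ π^∨ ⊗ λ, then π is λ-orthogonal or λ-symplectic, and not both.

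**(F2)** [Ki, He] ∧²Π is an isobaric sum of unitary cuspidal representations. At every place, its Langlands parameter is the exterior square of that of Π.

**(F3)** [AC, Ch. 3] Let E/F be cyclic of prime degree p, with associated character δ. Base change and automorphic induction $I_E^F$ exist. Let π be cuspidal over F.

- If δ ∉ X(π), then $\pi_E$ is cuspidal, and the cuspidal representations with this base change are the $\pi\otimes\delta^j$.
- If δ ∈ X(π), then $\pi=I_E^F\pi_0$, and $\pi_E$ is the sum of the p distinct conjugates of the cuspidal representation π₀.
- Every Galois-invariant Hecke character of E is a base change.

Iterating gives base change along solvable towers. If L/F is abelian, then $L(s,\pi_L\times\pi_L^\vee)=\prod_\delta L(s,\pi\times\pi^\vee\otimes\delta)$, where δ runs over the characters of Gal(L/F). So if the distinct cuspidal summands of $\pi_L$ have multiplicities $m_j$, then
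$$\sum_j m_j^2=\big|X(\pi)\cap\widehat{\mathrm{Gal}(L/F)}\big|.\tag{2}$$
In particular, |X(π)| ≤ n² for cuspidal π on GL(n).

**(F4)** [AR, §3] We have the identities
$$\wedge^2(\pi_1\boxtimes\pi_2)=(\mathrm{Sym}^2\pi_1\otimes\omega_{\pi_2})\boxplus(\mathrm{Sym}^2\pi_2\otimes\omega_{\pi_1}),$$
$$\wedge^2(I_E^F\pi)=(\mathrm{As}(\pi)\otimes\eta)\boxplus I_E^F(\omega_\pi).$$
Here π₁ and π₂ are cuspidal on GL(2) over F, and π is cuspidal on GL(2) over the quadratic extension E with character η. All terms are isobaric automorphic representations [GJ, Ra1, Ra2].

**(F5)** Let τ, of degree 2n ≥ 4, be an isobaric sum of distinct ϖ-orthogonal cuspidal representations, with $\omega_\tau=\varpi^n$. Then τ is the weak transfer of a cuspidal representation of split GSpin(2n) with central character ϖ. This is [HuS]; when ϖ is a square it follows from [GRS] by twisting.

**(F6)** [HiS, Ch. 4], [LS] Let $G\subset\tilde G$ be connected reductive groups with the same derived group. Every cuspidal representation of G(𝔸) occurs in the restriction of a cuspidal representation of $\tilde G(\mathbb A)$.

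We apply (F6) to GSpin₄ ⊂ GL₂ × GL₂ and GSpin₆ ⊂ GL₄ × GL₁. The dual maps onto GSO₄(ℂ) and GSO₆(ℂ) are (g₁, g₂) ↦ g₁ ⊗ g₂ and (g, t) ↦ t∧²g.

**(F7)** [AG, Theorem 7.1, Proposition 7.2 and the following remark] The tempered part of the discrete spectrum of the split group O(6) is multiplicity free. This part consists of the representations whose weak transfer to GL(6) is an isobaric sum of distinct self-dual cuspidal representations of orthogonal type.

Fact (F7) rests on [Ar]. The results assumed in [Ar] are supplied by [AGIKMS] and the recent preprint [HD].

## 3. Proof of Theorem A(a)–(c)

Put Σ = ∧²Π. Comparing Satake parameters gives Σ ≅ Σ^∨ ⊗ ω and $\omega_\Sigma=\omega^3$.

For a four-dimensional space V, the isomorphism 𝔰𝔬₆ ≅ 𝔰𝔩₄ gives
$$V\otimes V^\vee\cong\mathbf 1\oplus\big(\wedge^2(\wedge^2V)\otimes(\det V)^{-1}\big).$$
Hence, for every Hecke character χ,
$$L(s,\Pi\times\Pi^\vee\otimes\chi)=L(s,\chi)\prod_iL(s,\sigma_i,\wedge^2\otimes\chi\omega^{-1})\prod_{i<j}L(s,\sigma_i\times\sigma_j\otimes\chi\omega^{-1}).\tag{3}$$
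By (F1), no factor on the right vanishes at s = 1.

**Part (a).** Take χ = 1. The left side of (3) has a simple pole, and so does L(s, 1). Therefore no other factor has a pole. So no $\sigma_i$ is ω-symplectic, and $\sigma_j\not\cong\sigma_i^\vee\otimes\omega$ for j ≠ i.

But $\sigma_i^\vee\otimes\omega$ is a summand of Σ, so it must be $\sigma_i$. Thus the $\sigma_i$ are distinct and ω-orthogonal.

**Part (b).** By (a), $\omega_{\sigma_i}^2=\omega^{n_i}$. So $c_I^2=1$ when $n_I$ is even, and $c_I^2=\omega$ when $n_I$ is odd. Thus $\gamma(I)\in\mathcal G_\omega$.

The definitions give γ(I ⊔ J) = γ(I)γ(J) and γ([r]) = 1. As $\mathcal G_\omega$ has exponent 2, γ is a homomorphism on the stated quotient. Write $\sigma_I=\boxplus_{i\in I}\sigma_i$.

*The image of γ fixes Π, and γ is injective.* Passing to the complement of I if necessary, we may assume $1\le n_I\le3$.

Suppose $n_I=2$, and take $\chi=c_I$ in (3). The factor indexed by I is $L(s,c_I^2)=L(s,1)$, which has a pole. Hence the left side has a pole, and $\Pi\cong\Pi\otimes c_I$. We saw that the factor indexed by I has no pole when χ = 1, so $c_I\ne1$.

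Suppose $n_I$ is 1 or 3, and put $\lambda=c_I$. Then $\gamma(I)=D_\lambda\ne1$. Fix an unramified place v, and identify unramified characters with their values at a uniformizer.

We claim that $\lambda_v$ is a Satake eigenvalue of $\sigma_{I,v}$. This is clear if $n_I=1$. If $n_I=3$, the eigenvalues form a multiset stable under $u\mapsto\omega_v/u$. Such a multiset has the form $\{u,\omega_v/u,w\}$, and taking the product gives $w=\lambda_v$.

So the eigenvalues a, b, c, d of $\Pi_v$ can be labelled with $ab=\lambda_v$. Then $cd=\omega_v/\lambda_v=\lambda_v$. Hence $\Pi_v\cong\Pi_v^\vee\otimes\lambda_v$, and (F1) gives $D_\lambda\Pi\cong\Pi$.

*Surjectivity.* Suppose $T_\eta$ fixes Π, with η ≠ 1. By (F3), $\Pi=I_E^F\pi$, where E is the field of η. In particular $\omega=\omega_\pi|_{\mathbb A^\times}$. By (F4), $I_E^F(\omega_\pi)=\sigma_I$ for some I. Its central character is ωη, so $\gamma(I)=T_\eta$.

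Now suppose $D_\lambda$ fixes Π. We show that some $n_I$ is odd.

- If Π is λ-symplectic, then L(s, Σ ⊗ λ⁻¹) has a pole, so λ is a summand of Σ.
- Otherwise Π is λ-orthogonal, with central character λ². By (F5) and (F6), Π = π₁ ⊠ π₂. By (F4), some $n_I$ equals 3.

For such an I, the element $D_\lambda\gamma(I)$ has the form $T_\eta$ and fixes Π. It therefore lies in the image of γ, and hence so does $D_\lambda$.

**Part (c).** Since L(s, Π, ∧² ⊗ λ⁻¹) = L(s, Σ ⊗ λ⁻¹) and the $\sigma_i$ are distinct, z is the number of parts equal to 1. By (b),
$$(x,y)=\begin{cases}(2^{r-1},0)&\text{if all }n_i\text{ are even},\\(2^{r-2},2^{r-2})&\text{otherwise}.\end{cases}$$
This gives the table, whose eleven triples are distinct. ∎

## 4. The image

**Proof of Theorem B(a).** By Theorem A(a), every Φ(Π, μ) is admissible.

Conversely, let (Σ, ϖ) be admissible. Descend Σ to GSpin₆ by (F5). By (F6), extend the result to a cuspidal representation Π ⊠ μ of GL₄ × GL₁. Comparing Satake parameters and their similitude factors gives Σ = ∧²Π ⊗ μ and $\varpi=\omega_\Pi\mu^2$. ∎

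**Proof of Theorem A(d).** Fix a partition $(n_i)$ of 6. Let Γ be the group of signed permutation matrices of determinant 1 in $\prod_i(\{\pm1\}\wr C_{n_i})$. It is solvable, so it is a Galois group over F by Shafarevich's theorem [NSW, (9.6.1)].

The diagonal subgroup of Γ acts on the six coordinate lines by distinct characters, and Γ surjects onto each $C_{n_i}$. Hence the blocks $V_i=\mathbb C^{n_i}$ are irreducible, orthogonal and pairwise non-isomorphic.

Each $V_i$ is induced from a character of a cyclic extension of F. By (F3), it corresponds to an isobaric representation $\sigma_i$. Comparing poles with those of the Artin L-functions shows that the $\sigma_i$ are cuspidal, distinct and 1-orthogonal.

Thus $(\boxplus_i\sigma_i,1)$ is admissible. By Theorem B(a), $\boxplus_i\sigma_i$ is a twist of some ∧²Π. ∎

For the remaining parts of Theorem B we need some notation and two lemmas.

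Over a field k of characteristic 0, give ∧²k⁴ the split symmetric form defined by the wedge product. Let O, G and H be its orthogonal, special orthogonal and connected similitude groups. The map (g, t) ↦ t∧²g gives
$$H\cong(\mathrm{GL}_4\times\mathrm{GL}_1)/\{(a,a^{-2})\},\qquad \mathrm{sim}(g,t)=t^2\det g,\qquad G=\ker(\mathrm{sim}).$$

Let ε ∈ O(k) be a reflection inducing the pinned outer automorphism of G, so that O = G ⋊ ⟨ε⟩. Conjugation by ε acts on H by
$$(g,t)\mapsto(g^*,\,t\det g),\tag{4}$$
where g ↦ g\* is the pinned form of inverse transpose. Indeed, both automorphisms fix the centre of H, and they agree on the image of SL₄.

**Lemma 1.** Let φ, φ′ be four-dimensional local Langlands parameters, and let μ, μ′ be characters. Suppose that
$$\wedge^2\phi\otimes\mu\cong\wedge^2\phi'\otimes\mu'\quad\text{and}\quad\mu^2\det\phi=\mu'^2\det\phi'.$$
Then, for some character χ, the pair (φ′, μ′) is isomorphic to $(\phi\otimes\chi,\mu\chi^{-2})$ or to $(\phi^\vee\otimes\chi,\mu\chi^{-2}\det\phi)$.

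*Proof.* The two pairs give homomorphisms ρ and ρ′ into H(ℂ) with the same similitude character. We have ρ′ = AρA⁻¹ for some A ∈ GL₆(ℂ).

Let † denote the adjoint for the symmetric form. Then B = A†A is self-adjoint and commutes with ρ. Choose a square root C of B that is a polynomial in B. Then AC⁻¹ is orthogonal and conjugates ρ to ρ′.

So, after applying (4) to (φ, μ) if necessary and conjugating in GL₄(ℂ), we may assume ρ = ρ′. The two pairs then differ by a homomorphism into the central subgroup {(a, a⁻²)}. ∎

**Lemma 2.** A Hecke character ξ is a square if and only if $\xi_v(-1)=1$ for all v.

*Proof.* An element of $F^\times$ that is a square everywhere locally is a square. So the 2-torsion of the idèle class group is the image of $\prod_v\{\pm1\}$. The idèle class group is the product of ℝ and a compact group. By Pontryagin duality, its characters that are trivial on the 2-torsion are exactly the squares. ∎

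**Proof of Theorem B(b).** Necessity is (F2). For sufficiency, write (Σ, ϖ) = Φ(Π, μ). Apply Lemma 1 to $(\phi_v,1)$ and the pair attached to $(\Pi_v,\mu_v)$. It shows that $\mu_v$ is a square or $\varpi_v$ times a square. In either case $\mu_v(-1)=1$.

By Lemma 2, μ = χ² for a Hecke character χ. Then (Σ, ϖ) = Φ(Π ⊗ χ, 1). ∎

## 5. The fibres

### 5.1. Square central character

**Proposition 3.** Suppose ∧²Π ≅ ∧²Π′ and $\omega_\Pi=\omega_{\Pi'}=\nu^2$. Then Π′ ≅ Π ⊗ η or Π′ ≅ Π^∨ ⊗ νη, for some η with η² = 1.

*Proof.* By Hilbert 90, GL₄ × GL₁ → H is surjective on rational, local and adelic points. So τ = Π ⊠ ν and τ′ = Π′ ⊠ ν are cuspidal representations of H(𝔸), both with central character ν. By (4),
$$\tau^\varepsilon=(\Pi^\vee\otimes\nu)\boxtimes\nu,\qquad \tau\otimes(\eta\circ\mathrm{sim})=(\Pi\otimes\eta)\boxtimes\nu\quad\text{for }\eta^2=1.$$

Let W be the space of restrictions to G(𝔸) of the cusp forms in $\tau+\tau^\varepsilon$. Define W′ in the same way from τ′. We use ε-stable maximal compact subgroups. At archimedean places, Whittaker functionals are continuous functionals on the smooth completions.

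Suppose the conclusion is false. We shall contradict (F7).

*Step 1: W is orthogonal to W′.* Take φ in τ or $\tau^\varepsilon$, and φ′ in τ′ or $\tau'^\varepsilon$. The continuous function
$$h\mapsto\int_{G(F)\backslash G(\mathbb A)}\varphi(gh)\overline{\varphi'(gh)}\,dg$$
on H(𝔸) is invariant under H(F), G(𝔸) and the centre. Through sim, it is a function on the compact group $\mathbb A^\times/F^\times\mathbb A^{\times2}$.

Its Fourier coefficients are the Petersson products of φ·(η∘sim) with φ′, for η² = 1. These all vanish by our supposition. So the function is zero, and we evaluate it at h = 1.

*Step 2: passing to O(𝔸).* Let $M=\prod_v\{1,\varepsilon\}$. This is a compact group, and O(𝔸) = G(𝔸) ⋊ M. Let U ⊂ G be the image of the upper unitriangular subgroup of GL₄, and let ψ be its standard Whittaker character. The group M normalizes U(𝔸) and fixes ψ.

Since Π is generic, some φ₀ ∈ W has nonzero ψ-Whittaker coefficient. Then φ(g) = φ₀(g) + φ₀(εgε) also lies in W and has nonzero Whittaker coefficient. Define
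$$f(gm)=\varphi(g)\qquad(g\in G(\mathbb A),\ m\in M).$$
Since φ(εgε) = φ(g), the function f is left O(F)-invariant. It is a cusp form on O(𝔸). The functional
$$P(f_1)=\int_M\int_{U(F)\backslash U(\mathbb A)}f_1(um)\,\psi^{-1}(u)\,du\,dm$$
is M-invariant and (U(𝔸), ψ)-equivariant, and P(f) ≠ 0.

The module generated by f is a finite direct sum of irreducible cuspidal representations. Choose a summand $\tilde\pi$ on which P ≠ 0. For $f_1\in\tilde\pi$ and m ∈ M, the function g ↦ f₁(gm) lies in W.

Construct $\tilde\pi'$ from W′ in the same way. The inner product on O(F)\O(𝔸) is an integral over M of inner products on G(F)\G(𝔸). So Step 1 shows that $\tilde\pi$ and $\tilde\pi'$ are orthogonal.

*Step 3: $\tilde\pi_v\cong\tilde\pi'_v$ for every v.* The restriction of $\tau_v$ to $G(F_v)$ is a finite direct sum of irreducible representations. By uniqueness of Whittaker functionals for GL₄, exactly one summand $\pi_v$ is $\psi_v$-generic. Define $\pi_v'$ in the same way.

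By (F2) and Lemma 1, $\tau_v'$ is a twist of $\tau_v$ or $\tau_v^\varepsilon$ by a character of the similitude factor. Hence
$$\{\pi_v,\pi_v^\varepsilon\}=\{\pi_v',\pi_v'^\varepsilon\}.$$
It suffices to show that this set determines $\tilde\pi_v$.

The constituents of $\tilde\pi_v|_{G(F_v)}$ form a single ε-orbit. They occur in $\tau_v\oplus\tau_v^\varepsilon$, because the restriction map $\tilde\pi\to W$ is nonzero. The functional P gives a nonzero ε-invariant $\psi_v$-Whittaker functional on $\tilde\pi_v$. So the constituents are $\psi_v$-generic, and their orbit is $\{\pi_v,\pi_v^\varepsilon\}$. There are two cases.

- If $\pi_v\not\cong\pi_v^\varepsilon$, then $\tilde\pi_v$ is induced from $\pi_v$.
- If $\pi_v\cong\pi_v^\varepsilon$, then $\pi_v$ has two extensions to $O(F_v)$. They give opposite signs for the action of ε on the line of Whittaker functionals. The representation $\tilde\pi_v$ is the extension with sign +1.

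This completes Step 3.

Thus $\tilde\pi$ occurs at least twice in the cuspidal spectrum of O. Its weak transfer to GL(6) is ∧²Π ⊗ ν⁻¹. Indeed, the dual group of H is $\{(g,t)\in\mathrm{GL}_4\times\mathrm{GL}_1:\det g=t^2\}$, and the map to SO₆(ℂ) dual to G ⊂ H is (g, t) ↦ t⁻¹∧²g.

By Theorem A(a), ∧²Π ⊗ ν⁻¹ is a sum of distinct self-dual cuspidal representations of orthogonal type. This contradicts (F7). ∎

### 5.2. Proof of Theorem B(c)

We make the relevant characters into squares over many quadratic extensions, and then descend. The use of many auxiliary extensions follows the descent argument in [Ra1].

Suppose Φ(Π, μ) = Φ(Π′, μ′) = (Σ, ϖ). Multiplying μ and μ′ by μ⁻¹ preserves (H) and does not affect equivalence. So assume μ = 1 and ϖ = ω. By Lemma 1 and (H), we have $\mu'_v(-1)=1$ at every complex place.

**Auxiliary fields.** Let S be a finite set of places containing the archimedean places, the places above 2, and all places where Π, Π′ or μ′ ramifies. Choose distinct places $v_1,\dots,v_{33}$ outside S. By weak approximation there are quadratic extensions $E_1,\dots,E_{33}$ of F such that:

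- $E_j$ is totally imaginary;
- no finite place of S splits in $E_j$;
- $E_j$ is ramified at $v_j$ and unramified at $v_i$ for i ≠ j.

Let $\eta_j$ be the character of $E_j$, and let L be the compositum of the $E_j$. Every nontrivial character of Gal(L/F) is ramified at some $v_j$. So it is not a self-twist of Π, Π′ or ∧²Π. By (2), Π and Π′ remain cuspidal over L and over all its subfields containing F.

Let ξ be ω or μ′. Every local component of $\xi_{E_j}$ is trivial on −1:

- above a complex place, this was noted above;
- above any other place of S, the local norm of −1 is 1;
- elsewhere, the component is unramified.

By Lemma 2, $\omega_{E_j}$ and $\mu'_{E_j}$ are squares. Hence $(\Pi'_{E_j},\mu'_{E_j})$ is equivalent to a pair with second entry 1. Proposition 3 then shows that it is equivalent to $(\Pi_{E_j},1)$.

One of the two alternatives in (1) occurs for at least 17 indices j. If it is the second, replace (Π, μ) = (Π, 1) by the equivalent pair (Π^∨, ω). We may therefore assume that, for 17 indices j, there is a Hecke character $\chi_j$ of $E_j$ with
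$$\Pi'_{E_j}\cong\Pi_{E_j}\otimes\chi_j,\qquad\mu'_{E_j}=\mu_{E_j}\chi_j^{-2}.$$

**Descent.** The 17 characters $(\chi_j)_L$ lie in a single coset of $X(\Pi_L)$. This group has at most 16 elements, by (2). So $(\chi_i)_L=(\chi_j)_L$ for some i ≠ j. This character is fixed by $\mathrm{Gal}(L/E_i)$ and by $\mathrm{Gal}(L/E_j)$, which together generate Gal(L/F).

Let c generate $\mathrm{Gal}(E_i/F)$. The character $\chi_i^c/\chi_i$ is a self-twist of $\Pi_{E_i}$, because $\Pi_{E_i}$ and $\Pi'_{E_i}$ are c-invariant. It becomes trivial over L. Since $\Pi_L$ is cuspidal, (2) forces $\chi_i^c=\chi_i$.

Hence $\chi_i=\chi_{E_i}$ for a Hecke character χ of F. By (F3), after replacing χ by $\chi\eta_i$ if necessary, Π′ ≅ Π ⊗ χ.

Finally, μ′χ²/μ is either 1 or $\eta_i$. It is a self-twist of ∧²Π, because ∧²Π′ ⊗ μ′ ≅ ∧²Π ⊗ μ. As $\eta_i$ is not such a self-twist, μ′ = μχ⁻². ∎

## 6. Self-twists of the exterior square

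Put Σ = ∧²Π, and let ζ be a primitive cube root of unity.

### 6.1. Proof of Theorem C(a)

Suppose Π is A₄-monomial. Let E be the cubic resolvent field, with character κ. At almost every place inert in E, Frobenius is a 3-cycle. So the Satake parameter of Π has the form
$$\{a,\ b,\ \zeta b,\ \zeta^2b\}.\tag{5}$$
Its exterior square is $\{\zeta^jab,\ \zeta^jb^2: j=0,1,2\}$, which is stable under multiplication by ζ. At split places κ is trivial. Hence Σ ≅ Σ ⊗ κ.

Conversely, let κ ∈ X(Σ) have order 3. Let E/F be its field, and let θ generate Gal(E/F).

*Step 1: the decomposition over E.* Each $\sigma_i\otimes\kappa$ is a summand of Σ. By Theorem A(a),
$$\sigma_i\otimes\kappa\cong(\sigma_i\otimes\kappa)^\vee\otimes\omega\cong\sigma_i\otimes\kappa^{-1}.$$
So $\kappa\in X(\sigma_i)$ and $3\mid n_i$. By (F3), $(\sigma_i)_E$ is a sum of three cuspidal representations of degree $n_i/3\le2$, permuted cyclically by θ.

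The representation $\Pi_E$ is cuspidal, since self-twists of Π have order dividing 4. The divisibility just proved, applied to $\Pi_E$, shows that $\Sigma_E$ has no self-twist of order 3. So $\kappa^{\pm1}$ are the only self-twists of Σ of order 3.

*Step 2: an A₄-extension.* Choose one cuspidal summand of each $(\sigma_i)_E$, and let β₀ be the sum of those chosen. Then β₀ has degree 2, and
$$\Sigma_E=\beta_0\boxplus\beta_1\boxplus\beta_2,\qquad\beta_j=\beta_0^{\theta^j}.$$
By Theorem A(b) over E, the characters $\delta_j=\omega_{\beta_j}/\omega_E$ are nontrivial quadratic self-twists of $\Pi_E$. Their product is 1, so they are distinct. They are permuted cyclically by θ. They therefore cut out a biquadratic extension L/E that is Galois over F with group A₄.

*Step 3: $\Pi_L$ is a sum of four distinct characters.* By (2), the only alternative is $\Pi_L=\pi_0\boxplus\pi_0$ with π₀ cuspidal on GL(2). In that case $\omega_{\pi_0}^2=\omega_L$, and
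$$L(s,\Sigma_L\otimes\omega_{\pi_0}^{-1})=L(s,1)^2L(s,\pi_0\times\pi_0^\vee).$$
So $\omega_{\pi_0}$ would occur in $\Sigma_L$ with multiplicity exactly 3.

On the other hand, $\beta_j\cong\beta_j^\vee\otimes\omega_E\cong\beta_j\otimes\delta_j$. So $(\beta_j)_L$ is non-cuspidal with central character $\omega_L$. It therefore has the form $\xi\boxplus\omega_L\xi^{-1}$. Hence every square root of $\omega_L$ has even multiplicity in $\Sigma_L$. This rules out the alternative.

*Step 4: the inducing character.* Let ξ be a summand of $\Pi_L$. The function
$$L(s,\Pi_E\times(I_L^E\xi)^\vee)=L(s,\Pi_L\otimes\xi^{-1})$$
has a pole, so $\Pi_E\cong I_L^E\xi$. Thus A₄ permutes the four summands of $\Pi_L$ transitively, and the stabilizer of ξ has order 3.

Let K be the fixed field of this stabilizer. Write $\xi=\chi_L$ for a Hecke character χ of K, and put $\rho=\mathrm{Ind}_{W_K}^{W_F}\chi$. Then $\rho|_{W_E}=\mathrm{Ind}_{W_L}^{W_E}\xi$ corresponds to $\Pi_E$. In particular, det ρ/ω is a power of κ.

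Replacing χ by $\chi\kappa_K^j$ multiplies det ρ by $\kappa^{4j}=\kappa^j$. So we may assume det ρ = ω.

*Step 5: matching Satake parameters.* This step adapts Langlands' tetrahedral argument, as in [Ma, Wa]. At almost all places split in E, the parameters of Π and ρ already agree.

Let v be inert in E and unramified for all the data. The Frobenius eigenvalues of ρ have the form (5). The Satake parameter of $\Pi_v$ has the same cubes, so it is $t=\{a',b_1,b_2,b_3\}$ with $a'^3=a^3$ and $b_j^3=b^3$. Moreover det t = ab³, and ∧²t is stable under multiplication by ζ.

If a³ ≠ b³, the eigenvalues of ∧²t with cube a³b³ are exactly a′b₁, a′b₂, a′b₃. They form a ζ-stable multiset, so the $b_j$ are distinct.

If a³ = b³, all entries of t lie in {b, ζb, ζ²b}. If t took at most two values, some eigenvalue of ∧²t would have multiplicity at least 3. That is impossible in a ζ-stable multiset of size 6.

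In both cases t contains b, ζb and ζ²b. The determinant shows that the remaining entry is a. So Π is A₄-monomial. ∎

### 6.2. Proof of Theorem C(b)

As Σ is cuspidal, Theorem A shows that Π has no self-twist of order 2. Since X(Π) is killed by 4, it is trivial.

Suppose Π ≅ Π^∨ ⊗ λ. Then λ is unique, λ⁴ = ω², and Σ ≅ Σ ⊗ λ²ω⁻¹. By Theorem A, λ² ≠ ω. So λ²/ω is a self-twist of order 2.

Conversely, let η ∈ X(Σ) have order 2, with field E. Then $\Pi_E$ is cuspidal and $\Sigma_E$ has type (3,3). By Theorem A(c), there is exactly one λ₁ with $\lambda_1^2=\omega_E$ and $\Pi_E\cong\Pi_E^\vee\otimes\lambda_1$.

By uniqueness, λ₁ is Galois invariant, so $\lambda_1=\lambda_E$ for some λ. After replacing λ by λη if necessary, (F3) gives Π ≅ Π^∨ ⊗ λ. Now λ²/ω lies in {1, η} and is not 1. So η = λ²/ω.

Finally, comparing central characters shows that X(Σ) is killed by 6. Together with (a), this proves the last assertion of Theorem C. ∎

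### 6.3. Proof of Corollary D

Suppose ∧²Π′ ⊗ μ′ ≅ Σ, and put $\kappa=\omega_{\Pi'}\mu'^2/\omega$. Both (Σ, ω) and (Σ, ωκ) are admissible. Hence κ³ = 1 and Σ ⊗ κ ≅ Σ. It follows that
$$\Phi(\Pi'\otimes\kappa^{-1},\mu')=(\Sigma\otimes\kappa^{-2},\ \omega\kappa^{-3})=\Phi(\Pi,1).$$
By Theorem B(c), the pair (Π′ ⊗ κ⁻¹, μ′) is equivalent to (Π, 1). So Π′ is a twist of Π or of Π^∨.

If μ′ = 1, the equivalence says that $\Pi'\otimes\kappa^{-1}\in\mathcal G_\omega\Pi$. Theorem C(a) lists the possible κ.

The converse statements follow from ∧²(Π ⊗ χ) = Σ ⊗ χ² and ∧²(Π^∨) = Σ ⊗ ω⁻¹. ∎

## 7. Proof of Theorem E

Put Σ = ∧²Π. All fields in this section are reached from F by towers of cyclic extensions of prime degree.

If $\Sigma_K$ is cuspidal, then so is $\Pi_K$. Indeed, at each stage of the tower, Theorem A shows that the base change of Π has no nontrivial self-twist. By Theorem C, $X(\Sigma_K)$ is then cyclic of order dividing 6.

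**Lemma 4.** Suppose $\Sigma_K$ is cuspidal and $X(\Sigma_K)=1$. Let K′/K be cyclic of prime degree. Then $\Sigma_{K'}$ is cuspidal, and Gal(K′/K) fixes no nontrivial element of $X(\Sigma_{K'})$.

Consequently, if $X(\Sigma_{K'})\ne1$, then [K′ : K] = 2, the group $X(\Sigma_{K'})$ has order 3, and Gal(K′/K) acts on it by inversion.

*Proof.* Cuspidality is (F3). An invariant self-twist has the form $\xi_{K'}$. By (F3), $\Sigma_K\otimes\xi\cong\Sigma_K\otimes\delta$ for a character δ of Gal(K′/K). So ξ = δ and $\xi_{K'}=1$. The last assertion follows because $X(\Sigma_{K'})$ is cyclic of order dividing 6. ∎

Call K *good* if $\Sigma_K$ is cuspidal and $X(\Sigma_E)=1$ whenever [E : K] ≤ 2.

**Lemma 5.** If K is good and K′/K is cyclic of prime degree p, then K′ is good.

*Proof.* By Lemma 4 and the goodness of K, the representation $\Sigma_{K'}$ is cuspidal and $X(\Sigma_{K'})=1$. Suppose $X(\Sigma_E)\ne1$ for a quadratic extension E/K′. By Lemma 4, $\Sigma_E$ is cuspidal, and $X(\Sigma_E)=\langle\kappa\rangle$ has order 3 and is inverted by Gal(E/K′).

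We claim that E is unique. Suppose E′ ≠ E is another such extension, with cubic character κ′. Since $\Sigma_E$ has no quadratic self-twist, $\Sigma_{EE'}$ is cuspidal. The characters $\kappa_{EE'}$ and $\kappa'_{EE'}$ are self-twists of it of order 3, so they generate the same group. But Gal(EE′/E′) inverts the first and fixes the second. This is a contradiction.

As $\Sigma_{K'}$ is Gal(K′/K)-invariant, uniqueness implies that E/K is Galois, of degree 2p. The kernel of the action of Gal(E/K) on ⟨κ⟩ has order p. Its fixed field E₀ is quadratic over K.

Since K is good, $\Sigma_{E_0}$ is cuspidal and $X(\Sigma_{E_0})=1$. Yet Gal(E/E₀) fixes κ, which contradicts Lemma 4. ∎

We now prove Theorem E. The implication (1) ⇒ (2) is trivial.

**(3) ⇒ (1).** By Theorem A, Σ is cuspidal. By Theorem C, X(Σ) = 1. For every quadratic E/F, Lemma 4 and Theorem C(a) give $X(\Sigma_E)=1$. So F is good. By Lemma 5, every finite solvable Galois extension of F is good.

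**(2) ⇒ (3).** Taking L = F shows that Σ is cuspidal, so X(Π) = 1. Taking L/F cyclic of degree 2 or 3 shows that X(Σ) = 1. By Theorem C, Π is neither essentially self-dual nor A₄-monomial.

Suppose $\Pi_E$ is A₄-monomial for a quadratic extension E/F. Then $\Sigma_E$ has a self-twist κ of order 3, and Gal(E/F) inverts κ by Lemma 4. The cubic extension L/E cut out by κ is therefore Galois over F with group S₃. By (F3), $\Sigma_L$ is not cuspidal, contrary to condition (2). ∎

## References

[AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120 (1989).

[AG] H. Atobe, W. T. Gan, *On the local Langlands correspondence and Arthur conjecture for even orthogonal groups*, Represent. Theory 21 (2017); arXiv:1602.01297.

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-parameters of classical groups*, arXiv:2410.13504.

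[Ar] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61 (2013).

[AR] M. Asgari, A. Raghuram, *A cuspidality criterion for the exterior square transfer of cusp forms on GL(4)*, arXiv:0712.4315.

[AS] M. Asgari, F. Shahidi, *Image of functoriality for general spin groups*, Manuscripta Math. 144 (2014).

[Ga] W. T. Gan, *Triality and adjoint lifting for GL(3)*, arXiv:2512.08307.

[GJ] S. Gelbart, H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. ÉNS 11 (1978).

[GRS] D. Ginzburg, S. Rallis, D. Soudry, *The descent map from automorphic representations of GL(n) to classical groups*, World Scientific (2011).

[HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.

[He] G. Henniart, *Sur la fonctorialité, pour GL(4), donnée par le carré extérieur*, Mosc. Math. J. 9 (2009).

[HiS] K. Hiraga, H. Saito, *On L-packets for inner forms of SL(n)*, Mem. AMS 215 (2012).

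[HuS] J. Hundley, E. Sayag, *Descent construction for GSpin groups*, Mem. AMS 243 (2016); announced in arXiv:0808.2269.

[JS] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations* I, II, Amer. J. Math. 103 (1981).

[Ki] H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, J. Amer. Math. Soc. 16 (2003).

[LS] J.-P. Labesse, J. Schwermer, *Central morphisms and cuspidal automorphic representations*, J. Number Theory 205 (2019).

[Ma] K. Martin, *Modularity of hypertetrahedral representations*, C. R. Math. Acad. Sci. Paris 339 (2004).

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer (2008).

[Ra1] D. Ramakrishnan, *Modularity of the Rankin–Selberg L-series, and multiplicity one for SL(2)*, Ann. of Math. 152 (2000).

[Ra2] D. Ramakrishnan, *Modularity of solvable Artin representations of GO(4)-type*, IMRN (2002).

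[RS] D. Ramakrishnan, F. Shahidi, *Siegel modular forms of genus 2 attached to elliptic curves*, Math. Res. Lett. 14 (2007); arXiv:math/0609468.

[Sh] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981); and *On non-vanishing of twisted symmetric and exterior square L-functions for GL(n)*, Pacific J. Math. 181 (1997).

[Sv] A. Shavali, *Irreducibility and monodromy of automorphic Galois representations of GL(4)*, arXiv:2603.19768.

[Wa] J. Wang, *Strong Artin conjecture for generalized octahedral representations in GL₃*, arXiv:2609.38231.

[Xu] B. Xu, *L-packets of quasisplit GSp(2n) and GO(2n)*, Math. Ann. 370 (2018); arXiv:1503.04897.
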